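# Betti numbers of real quintic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical restrictions of Smith, Petrovsky–Oleinik, Rokhlin and Gudkov–Krakhnov–Kharlamov leave 338 possibilities for the Betti numbers of a nonsingular real surface of degree five in $P^3$. We prove that 333 of them occur, each for a surface whose real part is a projective plane with handles together with spheres. In particular, these restrictions are necessary and sufficient when the Euler characteristic satisfies $|\chi|\le 41$. Five extremal cases remain undecided.

## §1. Introduction

The real nonsingular hypersurfaces of given degree and dimension fill the complement of a discriminant. The chambers of this complement and the walls between them form an *adjacency graph*. In even dimension each chamber has two basic numerical invariants: the rank of an eigenlattice of complex conjugation in the middle homology, and the rank of its discriminant group. For surfaces they carry the same information as the Betti numbers $b_0,b_1$ of the real part. (All Betti numbers below are taken over $\mathbb Z/2$.)

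These invariants are completely known for quartic surfaces, by work of Kharlamov and Nikulin (see [N], [DK]), and for cubic fourfolds, by work of Finashin and Kharlamov [FK]. The classifications in [N] and [FK] rest on the period map of K3-surfaces. For quintic surfaces, the first open case of Hilbert's question on the number and form of the sheets of a surface, no comparable tool is available. The question we address is: *which Betti numbers can a real nonsingular quintic surface have?*

Earlier work has concentrated on records. Viro [V1] constructed M-quintics with $b_1=45$. Quintics with 21, 22 and 23 components are due to Kharlamov [Kh1], Itenberg and Kharlamov [IK], and Orevkov [Or], respectively. Bihan [Bi] reached $b_0=23$ and $b_1=47$ among real surfaces whose complexifications are deformation equivalent to quintics. For quintics themselves, the maximum of $b_0$ is known to lie between 23 and 25, and that of $b_1$ is 45 or 47; see [Kh2].

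For a real nonsingular quintic $X$ the number $b_1(X(\mathbb R))$ is odd, and we write
$$b_0(X(\mathbb R))=s+1,\qquad b_1(X(\mathbb R))=2h+1 .$$
Thus $\chi(X(\mathbb R))=1+2(s-h)$. The classical restrictions (see 2.1) take the following form:

1. $s+h\le 26$ and $|s-h|\le 22$;
2. if $s+h=26$, then $s\equiv 0 \pmod 4$;
3. if $s+h=25$, then $s\equiv 0$ or $3 \pmod 4$.

Call a pair of non-negative integers $(s,h)$ *admissible* if it satisfies (1)–(3). There are $321+11+6=338$ such pairs, the summands corresponding to $s+h\le24$, $s+h=25$ and $s+h=26$.

**Theorem 1.1.** *Let $(s,h)$ be an admissible pair different from*
$$(22,0),\quad (23,1),\quad (23,2),\quad (24,2),\quad (1,23).$$
*Then there is a nonsingular real quintic surface $X\subset P^3$ with*
$$X(\mathbb R)\cong \#_{2h+1}\mathbb RP^2\ \sqcup\ sS^2 .$$

Here $\#$ denotes connected sum and $sS^2$ is a disjoint union of $s$ spheres. The five exceptions have $|\chi|\ge43$, which gives a complete answer away from the ends of the Petrovsky–Oleinik interval $-43\le\chi\le45$.

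**Corollary 1.2.** *A pair $(s,h)$ of non-negative integers with $|1+2(s-h)|\le 41$ comes from a nonsingular real quintic if and only if it is admissible. Every odd integer from $-43$ to $43$ is the Euler characteristic of the real part of such a quintic.*

The theorem falls short of a full solution. We decide none of the five exceptional pairs, so the maxima of $b_0$ and $b_1$ remain unknown, and we do not classify quintics up to deformation. In 4.2 we prove that the first four exceptions cannot be reached by our method.

The proof uses Horikawa's deformation of certain double covers into quintics [H1]. Its application to real surfaces goes back to [Kh1] and [IK]. We apply it to the surfaces
$$w^2=G(x,z),\qquad G=\sum_{2i+3j\le 20}a_{ij}x^iz^j .$$
Their advantage is that $G$ is subject to no condition other than genericity. Three primitive segments cut its Newton polygon into four pieces, in which ovals can be erased and signs reversed independently.

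The paper is organized as follows. In §2 we attach real quintics to a polynomial $G$ and compute their topology. In §3 we construct the polynomials. In §4 we prove Theorem 1.1 and discuss the remaining cases. The Appendix lists the extremal constructions.

## §2. From curves to quintics

### 2.1. The classical restrictions

A nonsingular quintic surface is simply connected and has total Betti number $55$, signature $-35$, and $h^{1,1}=45$. We recall the restrictions from [DK] or [Kh2].

By Smith theory, $\sum b_i(X(\mathbb R))=55-2d$ with $d\ge0$, so $d=26-s-h$. The number $d$ is also the rank of the 2-periodic discriminant group of the invariant lattice $H_+\subset H^2(X;\mathbb Z)$. The Petrovsky–Oleinik inequality states that $|\chi-1|\le 44$. The Rokhlin congruence gives $\chi\equiv-35\pmod{16}$ if $d=0$, and the Gudkov–Krakhnov–Kharlamov congruence gives $\chi\equiv-35\pm2\pmod{16}$ if $d=1$. These are conditions (1)–(3). They hold equally for any real surface whose complexification is deformation equivalent to a quintic.

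### 2.2. Horikawa's deformation

A *numerical quintic* is a minimal surface with $p_g=4$, $q=0$ and $K^2=5$.

**Theorem 2.1** (Horikawa [H1]). *Every numerical quintic $S$ is deformation equivalent to a quintic and has one of the following types.*

- *Type I: $|K|$ has no base points and maps $S$ birationally onto a quintic with at most rational double points.*
- *Type II: $|K|$ has one base point and defines a map of degree two onto a quadric, which is nonsingular (type IIa) or a cone (type IIb).*

*If $S$ has type IIb, the base of its Kuranishi family is the union of two smooth $40$-dimensional germs $M_0,M_1$ meeting along a smooth $39$-dimensional germ $N$. The fibers over $M_0\setminus N$, $M_1\setminus N$ and $N$ have types I, IIa and IIb, respectively.* ∎

**Corollary 2.2** (cf. [IK]). *A real surface $S$ of type IIb is equivariantly diffeomorphic to a nonsingular real quintic in $P^3$.*

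*Proof.* Since $H^0(S,T_S)=0$, the Kuranishi family is universal, so the real structure extends to it. Complex conjugation preserves types and hence preserves $M_0$. Its fixed locus in $M_0$ is a totally real submanifold of dimension 40 through the origin. No open part of this locus lies in a proper analytic subset.

The points of $M_0\setminus N$ with singular canonical image form an analytic subset. This subset is nowhere dense. Indeed, by simultaneous resolution, the minimal resolution of a quintic with rational double points has nonsingular quintics among its arbitrarily small deformations, and the Kuranishi family is complete at all nearby points.

Hence some nearby real fiber is embedded by $|K|$ as a nonsingular quintic. A real basis of $H^0(K)$ makes the embedding real. The equivariant Ehresmann theorem finishes the proof. ∎

### 2.3. A polygon and a sphere

A polynomial in $x,z$ is *nondegenerate* if neither it nor its truncation to any side of its Newton polygon has a critical point on its zero locus in $(\mathbb C^*)^2$.

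For a lattice polygon $Q$ in the first quadrant, let $Q^*$ be the union of its four images under reflections in the axes. The moment map identifies their interiors with the four quadrants of $(\mathbb R^*)^2$. The *chart* of a real nondegenerate polynomial with Newton polygon $Q$ is the resulting picture in $Q^*$ of its zero set and its signs.

The real part of the toric surface $\operatorname{Tor}(Q)$ is glued from the four copies of $Q$. Along a side with primitive normal $(a,b)$, one glues the copies that differ by the reflection $((-1)^a,(-1)^b)$. One also identifies the four copies of each vertex.

Let $\Pi$ be the polygon with vertices
$$(0,0),\quad(10,0),\quad(1,6),\quad(0,6).$$
Its lattice points are the pairs $i,j\ge0$ with $2i+3j\le20$. Identifying $(i,j)$ with $(i,-j)$ on the boundary of the hexagon $\Pi^*$ gives a 2-sphere $\Sigma$. We mark on it the points
$$v_\pm=(\pm10,0),\qquad o_\pm=(\pm1,6).$$
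The two outer sides of $\Pi$ have normals $(0,1)$ and $(2,3)$. So the real part of $\operatorname{Tor}(\Pi)$ is $\Sigma$ with the identifications $v_+\sim v_-$ and $o_+\sim o_-$.

Let $G$ be a real nondegenerate polynomial with Newton polygon $\Pi$. Denote by $P(G)\subset\Sigma$ the closure of the positive part of its chart. It is a compact surface with boundary. The monomial $xz^6$ has opposite signs at $o_+$ and $o_-$, so exactly one of these points belongs to $P(G)$. We denote that point by $o$ and call the component containing it *principal*.

**Proposition 2.3.**

1. *There is a nonsingular real quintic whose real components correspond bijectively to the components $R$ of $P(G)$. The component corresponding to $R$ has Euler characteristic $2\chi(R)-1$ if $R$ is principal, and $2\chi(R)$ otherwise.*
2. *If $v_+$ and $v_-$ both lie in the principal component, there is a second such quintic, with $2\chi(R)-1$ replaced by $2\chi(R)-5$.*

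*Proof.* **Step 1: a family of surfaces.** Regard $x,z$ as coordinates on the ruled surface $\mathbb F_2$. Near the fiber $\Gamma=\{x=\infty\}$ use $\tau=1/x$ and $Z=\tau^2z$, and put $F=\tau^{13}G$. The monomial $x^iz^j$ becomes $\tau^aZ^j$, where $a=13-i-2j$ and $2a+j\ge6$. Therefore
$$F=f_0Z^6+\tau f_1Z^4+\tau^2f_2Z^2+\tau^3f_3 ,$$
where $f_k$ has degree at most $2k$ in $Z$ and only $f_3$ depends on $\tau$. The cubic
$$\varphi(y)=f_0y^3+f_1(0)y^2+f_2(0)y+f_3(0,0)$$
has the same coefficients as the truncation of $G$ to the side $[(1,6),(10,0)]$. It thus has three distinct nonzero roots.

For small real $\varepsilon$ put $\theta=Z^2+\varepsilon$ and
$$F_\varepsilon=f_0\theta^3+\tau f_1\theta^2+\tau^2f_2\theta+\tau^3f_3 .$$
The added terms are still polynomial in $x,z$ after division by $\tau^{13}$. So $F_\varepsilon$ defines a curve $B_\varepsilon\in|6E+13\Gamma|$, where $E$ is the negative section of $\mathbb F_2$.

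Define $S_\varepsilon$ over $\mathbb F_2\setminus\Gamma$ as the double cover $W^2=\tau F_\varepsilon$. Over a small disc $D$ around $\tau=0$, define it in $D\times P(1,1,2,3)$, with coordinates $(Z_0,Z_1,y,w)$, by
$$\tau y=Z_1^2+\varepsilon Z_0^2,\qquad w^2=f_0y^3+f_1y^2+f_2y+f_3 . \tag{$*$}$$
Here $f_k$ is homogenized to degree $2k$ in $Z_0,Z_1$. For $\tau\ne0$ the two definitions agree via $Z=Z_1/Z_0$ and $W=\tau^2w$. (Equations $(*)$ have the standard form of a relative canonical model in genus two, cf. [CP].)

The surface $S_0$ is nonsingular outside $\tau=0$, since $G$ is nondegenerate. On its fiber $\tau=0$ we have $Z_1=0$, and there are three kinds of points.

- If $Z_0=1$ and $y\neq0$, the first equation eliminates $\tau$. The surface is nonsingular because $\varphi$ has simple roots.
- At the single point $Z_0=Z_1=0$, both $y$ and $w$ are nonzero. In the chart $w=y$ the equations express $y$ and $\tau$ through $Z_0,Z_1$, so the surface is nonsingular.
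- At the two points $Z_0=1$, $y=0$, $w=\pm\sqrt{\varphi(0)}$, the second equation eliminates $w$. Locally the family is $\tau y=Z^2+\varepsilon$.

Thus $S_0$ has exactly two nodes, and $S_\varepsilon$ is nonsingular for small $\varepsilon\ne0$.

**Step 2: for small $\varepsilon\neq0$, the surface $S_\varepsilon$ has type IIb.** The curve $B_\varepsilon$ is nonsingular off $\Gamma$ and meets $\Gamma$ at the two points $\theta=0$. There $\tau,\theta$ are local coordinates, and the tangent cone of $B_\varepsilon$ is given by a cubic close to $\varphi(\theta/\tau)$. Hence $B_\varepsilon+\Gamma$ has two ordinary quadruple points.

Blow them up. Let $e_1,e_2$ be the exceptional curves, $\widetilde\Gamma$ the proper transform of $\Gamma$, and $K'$ the canonical class of the blow-up. The proper transform of $B_\varepsilon+\Gamma$ is nonsingular, of class $2L$, where
$$L=3E+7\Gamma-2e_1-2e_2,\qquad K'+L=E+3\Gamma-e_1-e_2=\widetilde\Gamma+(E+2\Gamma).$$
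Since $(K'+L)\cdot\widetilde\Gamma=-1$, the curve $\widetilde\Gamma$ is fixed in $|K'+L|$. The double cover $\widetilde S$ therefore has
$$p_g=h^0(E+2\Gamma)=4,\qquad \chi(\mathcal O)=2+\tfrac12L(K'+L)=5,\qquad K^2=2(K'+L)^2=4 .$$
Its canonical map has degree two onto the quadric cone defined by $|E+2\Gamma|$.

The reduced preimage of $\widetilde\Gamma$ is a $(-1)$-curve, and it is the only fixed curve of the canonical system. Contracting it gives a surface with $K^2=5$ whose canonical system has no fixed curves. That surface is minimal, hence of type IIb. It coincides with $S_\varepsilon$ outside $\tau=0$, and on both surfaces the fiber $\tau=0$ consists of two elliptic curves. By uniqueness of the relatively minimal model over $D$, the two surfaces are isomorphic.

**Step 3: the real part.** Forgetting $w$ and $W$ maps $S_0$ onto the surface obtained by gluing $\{\tau y=Z_1^2\}$ to $\mathbb F_2\setminus\Gamma$. This surface is $\operatorname{Tor}(\Pi)$, because $x$ and $z$ have poles of orders 2 and 3 along the added divisor. The map is a double cover branched along $\{G=0\}$ and at the point of the vertex $(1,6)$. The two nodes lie over the vertex $(10,0)$. In the chart $Z_0=1$ we have $w^2=\tau^{10}G$, so $S_0(\mathbb R)$ lies exactly over the closure of $\{G>0\}$.

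If $\varphi(0)<0$, the nodes are not real and $v_\pm\notin P(G)$. If $\varphi(0)>0$, each node is a real cone $\tau y=Z^2$. Its halves $\tau\ge0$ and $\tau\le0$ lie over neighborhoods of $v_+$ and $v_-$, and passing to $\varepsilon>0$ separates these halves.

In both cases, for $\varepsilon>0$ we obtain a map $S_\varepsilon(\mathbb R)\to P(G)$. It is one-to-one over $\partial P(G)\cup\{o\}$ and a double covering elsewhere. Every component $R$ of $P(G)$ has nonempty boundary, so its preimage is connected and has the Euler characteristic stated in (1).

Under the hypothesis of (2), take $\varepsilon<0$. Each of the two cones becomes a tube instead of two discs. Both tubes join the preimage of the principal component to itself, which lowers its Euler characteristic by 4.

It remains to apply Corollary 2.2 to $S_\varepsilon$. ∎

## §3. The curves

### 3.1. Patchworking

A subdivision of a lattice polygon into lattice polygons is *convex* if its cells are the domains of linearity of a convex function. A subdivision by non-crossing chords is convex. Convexity of a triangulation survives the insertion of a new vertex by stellar subdivision.

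**Theorem 3.1** (Viro [V2]). *Let $Q=\bigcup Q_k$ be a convex subdivision. Let $g_k$ be real nondegenerate polynomials with Newton polygons $Q_k$ and equal truncations on common faces. Then there is a real nondegenerate polynomial with Newton polygon $Q$ whose chart is the union of the charts of the $g_k$, up to an isotopy compatible with the identifications on the boundary.* ∎

### 3.2. Harnack polynomials with erased ovals

A lattice point is *even* if both its coordinates are even, and *odd* otherwise. A component of a chart that bounds a disc containing no other points of the curve will be called an *empty oval*. It is *positive* or *negative* according to the sign of the polynomial inside that disc.

**Lemma 3.2.** *Let a convex lattice polygon $Q$ have $m$ even and $n$ odd interior lattice points, and let $0\le m'\le m$, $0\le n'\le n$. There is a real nondegenerate polynomial $g$ with Newton polygon $Q$ such that:*

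1. *its coefficients are positive at the even vertices of $Q$ and negative at the odd ones;*
2. *exactly one real component of $\{g=0\}\subset\operatorname{Tor}(Q)$ meets the toric boundary;*
3. *the other real components are $m'$ positive and $n'$ negative empty ovals, whose discs lie in $(\mathbb R^*)^2$.*

*Proof.* Take a convex primitive triangulation of $Q$, with sign $+$ at even points and $-$ at odd points. Patchworking gives a simple Harnack curve [M]. One of its components contains all its points on the toric boundary. In addition, it has one empty oval for each interior lattice point, positive for an even point and negative for an odd one.

We use a theorem of Kenyon and Okounkov [KO], extended to arbitrary polygons by Olarte [Ol]. It states that Harnack curves with given Newton polygon and given points on the toric boundary are parametrized by the areas of the holes of their amoebas, and that these areas take arbitrary non-negative values. A hole of area zero corresponds to a solitary node, and there are no other singularities in the torus.

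We may thus shrink all $m+n$ ovals to solitary nodes. The resulting curve $\{g_0=0\}$ is irreducible, because all its boundary points lie on one nonsingular real circle. Its arithmetic genus is $m+n$, so it is rational.

A polynomial supported on the interior points of $Q$ and vanishing at all the nodes defines a holomorphic differential on the normalization. Such a polynomial must be zero. By counting dimensions, real polynomials supported on the interior points take arbitrary real values at the nodes. Adding a suitable small one to $g_0$ restores any chosen set of ovals and removes the other solitary points. ∎

### 3.3. Four blocks

Join $(0,5)$ to $(3,0)$, $(9,0)$ and $(7,2)$. These three primitive *chords* give a convex subdivision of $\Pi$:

| Cell | Vertices | Even interior points | Number of odd interior points |
|---|---|---|---|
| $\Pi_1$ | $(0,0),(3,0),(0,5)$ | none | 4 |
| $\Pi_2$ | $(3,0),(9,0),(0,5)$ | $(2,2),(4,2)$ | 10 |
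| $\Pi_3$ | $(9,0),(10,0),(7,2),(0,5)$ | $(6,2),(2,4)$ | 2 |
| $\Pi_4$ | $(7,2),(1,6),(0,6),(0,5)$ | none | 4 |

A nondegenerate curve in $\operatorname{Tor}(\Pi_k)$ meets the divisor of each chord of $\Pi_k$ in exactly one point. We call a real nondegenerate polynomial with Newton polygon $\Pi_k$ a *block of type $(s,h)$* if:

- these points lie on one real component, called the *long* component;
- the remaining components are $s$ positive and $h$ negative empty ovals, whose discs lie in the image of $\Pi_k^*$ in $\Sigma$ and avoid the chords and $o_\pm$.

We order pairs componentwise. Lemma 3.2, applied to $g$ and $-g$, provides blocks of all types

- $\le(0,4)$ or $\le(4,0)$ on $\Pi_1$ and on $\Pi_4$;
- $\le(2,10)$ or $\le(10,2)$ on $\Pi_2$;
- $\le(2,2)$ on $\Pi_3$.

On $\Pi_3$ we use $g$ itself. These blocks are then positive at $v_\pm$, and $v_\pm$ lie outside their ovals. We need two more blocks on $\Pi_3$, which are not of Harnack type.

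**Lemma 3.3.** *There are blocks of types $(3,1)$ and $(3,0)$ on $\Pi_3$.*

*Proof.* Put $u=z/x^2$. For a polynomial $p$ of degree five with $p(0)>0$, consider
$$g=x^9+x^{10}p(z/x^2)+x^7z^2=x^9\bigl(1+p(u)x+u^2x^2\bigr).$$
Its Newton polygon is $\Pi_3$, all of whose sides are primitive. If $p^2-4u^2$ has simple roots, then $g$ is nondegenerate and its curve is a double cover of the $u$-line branched at these roots. The real components correspond to the arcs of $\{|p|\ge2|u|\}\subset\mathbb RP^1$. The two points over $u=\infty$ are the points on the chords, so the arc through $\infty$ gives a long component.

Over a bounded arc, both roots $x$ have sign opposite to that of $p$, and between them $g$ has the sign of $p$. If the arc avoids $u=0$, the region between the roots is a disc in $(\mathbb R^*)^2$.

Suppose the arc contains $0$. As $u\to0$, one root tends to $-1/p(0)$, while along the other $z^2/x^3=xu^2$ tends to $-p(0)$. The parts $u\ge0$ and $u\le0$ of the region between the roots are then two curvilinear triangles with vertex $v_-$. In $\Sigma$ they are glued along both sides issuing from $v_-$, and again form a disc.

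So $g$ is a block. Its positive and negative ovals correspond to the bounded intervals of $\{p>2|u|\}$ and $\{p<-2|u|\}$, respectively. Now take
$$T(u)=(u+1)(u+2)(u+3)(u+100)(u+101),\qquad p=\frac4c\,T-2u ,$$
with $c=10^6$ or $c=10^9$. Then $p+2u$ and $p-2u$ are positive multiples of $T$ and $T-cu$.

For $u>0$ the function $T/u$ is strictly convex and tends to $+\infty$ at both ends, while $T(1)=247248<c$. Hence $T-cu$ has exactly two positive roots $u_1<u_2$, both simple. Therefore $\{p>2|u|\}$ has three bounded intervals:
$$(-101,-100),\qquad(-3,-2),\qquad(-1,u_1).$$

The set $\{p<-2|u|\}$ equals $\{u<0:\ T/u>c\}$. The function $T/u$ vanishes at $-3$ and $-100$, equals $5637744$ at $-50$, and tends to $+\infty$ as $u\to-\infty$. So for $c=10^6$ the quintic $T-cu$ has three simple negative roots, and the set has exactly one bounded interval.

For $c=10^9$, note that $T/u$ is negative on $(-1,0)$, is at most $10^8$ on $[-101,-1]$, and is strictly monotone on $(-\infty,-101)$. So there is no bounded interval, and $T-cu$ has one simple negative root and two non-real roots. In both cases all roots of $T\cdot(T-cu)$ are simple. ∎

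### 3.4. Gluing the blocks

Reversing signs across a primitive segment with odd endpoints is an operation studied by Haas [Ha]. It allows the four blocks to be chosen independently.

**Proposition 3.4.** *Given blocks $g_k$ of types $(s_k,h_k)$ on $\Pi_k$, put $s=\sum s_k$ and $h=\sum h_k$. There is a real nondegenerate polynomial $G$ with Newton polygon $\Pi$ such that $P(G)$ consists of $s$ discs and a principal component, which is a disc with $h$ holes. If $g_3$ is given by Lemma 3.2, the principal component contains $v_+$ and $v_-$.*

*Proof.* Each chord joins $(0,5)$ to a point $(i,j)$ with $i$ odd. A substitution $(x,z)\mapsto(\mu x,\nu z)$, with $\mu,\nu\in\mathbb R^*$, preserves the type of a block. It multiplies the coefficients at the ends of the chord by $\nu^5$ and $\mu^i\nu^j$, and these can be any two nonzero real numbers. So we may keep $g_3$, adjust $g_2$ and $g_4$ to it, and then adjust $g_1$ to $g_2$. Let $G$ be given by Theorem 3.1.

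In passing from $\operatorname{Tor}(\Pi_k)$ to $\Sigma$, each long component is cut at its points on the chords. This gives one arc each for $k=1,4$. For $k=2,3$ it gives two arcs each, running from one chord to the other. Over each chord, the two ends on one side are joined to the two ends on the other. The six arcs therefore form a single circle.

This circle divides $\Sigma$ into two discs, and all other components of the curve are empty ovals. The negative ovals lie on the positive side of the circle and the positive ovals lie on its negative side. This describes $P(G)$. The point $o$ is positive and lies outside the ovals, so it belongs to the disc with holes. The same holds for $v_\pm$ when $g_3$ comes from Lemma 3.2. ∎

### 3.5. Two further curves

The blocks above give at most 21 positive ovals. The next construction belongs to the same circle of ideas as the counterexamples to Ragsdale's conjecture in [I], [Br] and their use in [Bi].

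**Proposition 3.5.** *For $h=1,2$ there is a real nondegenerate polynomial $G$ with Newton polygon $\Pi$ such that $P(G)$ consists of $22$ discs and a principal component, which is a disc with $h$ holes.*

*Proof.* Put $V=(1,6)$. Cut $\Pi$ along $[(0,6),(5,0)]$ and along $[V,(i,0)]$ for $i=5,\dots,9$. Then insert by stellar subdivisions:

- the points $(2,4)$, $(4,2)$, $(6,2)$, which are interior to the triangles $V(5,0)(0,6)$, $V(5,0)(6,0)$, $V(8,0)(9,0)$, respectively;
- the five interior lattice points of $[V,(7,0)]$;
- the boundary points $(4,4)$ and $(7,2)$.

This is a convex triangulation. One of its cells is the triangle $Q$ with vertices $(0,0),(5,0),(0,6)$. Give the sign $-$ to $(0,6),(6,0),(8,0)$, and the sign $+$ to all other vertices except the origin. On every cell other than $Q$, take a trinomial with these signs.

The triangle $Q$ has nine odd interior points and one even one. On it take $-g$, where $g$ is given by Lemma 3.2 with $n'=9$ and $m'=h-1$. Its signs at $(5,0)$ and $(0,6)$ are as prescribed, and we use its coefficients there for the neighboring trinomials. The hypotenuse of $Q$ is primitive. So the positive part of $Q^*$ consists of nine discs and one disc with $h-1$ holes, the latter meeting $\partial Q^*$ in an arc around $(5,0)$.

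Apply Theorem 3.1. Outside the interior of $Q^*$, the positive part retracts onto the subcomplex of $\Sigma$ spanned by the positive vertices.

In the half $i<0$, the positive vertices are
$$(-2,\pm4),\ (-4,\pm2),\ (-6,\pm2),\quad (-2,5),\ (-4,3),\ (-6,1),\quad (-4,4),\ (-10,0).$$
Here $(-4,4)$ is identified with $(-4,-4)$. All neighbors of these vertices are negative, so they give 11 discs.

In the half $i>0$, the vertices $(3,-4)$ and $(5,-2)$ are isolated and give two more discs. The rest of the subcomplex is a bouquet, with base point $V=o$, of three pieces:

- the circle formed by the two copies of $[V,(5,0)]$, with four triangles attached along edges, their third vertices being $(2,\pm4)$ and $(4,\pm2)$;
- the disc formed by the two copies of the triangle $V(9,0)(10,0)$, with two triangles attached along edges, their third vertices being $(6,\pm2)$;
- the copy of $[V,(7,0)]$ in the first quadrant.

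This bouquet is homotopy equivalent to a circle. At $(5,0)$ it joins the disc with $h-1$ holes. Hence the principal component has first Betti number $h$, and there are $9+11+2=22$ other components, all of them discs. ∎

## §4. The real parts of quintics

### 4.1. Proof of Theorem 1.1

Say that $(s,h)$ is *realized* if $\#_{2h+1}\mathbb RP^2\sqcup sS^2$ is the real part of a nonsingular real quintic.

Suppose $P(G)$ consists of $s$ discs and a principal disc with $h$ holes. Proposition 2.3(1) gives $s$ components of Euler characteristic $2$ and one of Euler characteristic $1-2h$. Thus $(s,h)$ is realized. If $v_\pm$ lie in the principal component, then $(s,h+2)$ is realized too, by Proposition 2.3(2).

The largest types of the blocks on $\Pi_1,\Pi_2,\Pi_4$ add up to any of
$$(2,18),\quad(6,14),\quad(10,10),\quad(14,6),\quad(18,2),$$
and every smaller sum is available as well. On $\Pi_3$ all types $\le(3,1)$ are available. Proposition 3.4 therefore realizes all pairs
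$$(s,h)\le(4k+1,\,23-4k),\qquad k=1,\dots,5. \tag{A}$$
Using instead the Harnack blocks of types $\le(2,2)$ on $\Pi_3$, together with Proposition 2.3(2), we realize all pairs
$$(s,h)\le(4k,\,26-4k),\qquad k=1,\dots,5, \tag{B}$$
with $h\ge2$. The pairs in (B) with $h\le1$ already occur in (A).

Now let $(s,h)$ be admissible.

- If $s\le4$, conditions (1)–(3) give $h\le22$ unless $(s,h)=(1,23)$. Apart from that pair, (B) applies.
- If $5\le s\le21$ and $s\equiv1\pmod4$, then $h\le24-s$, and (A) applies.
- If $5\le s\le 21$ and $s\not\equiv1\pmod 4$, let $4k$ be the least multiple of 4 with $4k\ge s$. Conditions (1)–(3) say exactly that $h\le26-4k$, and (B) applies.
- If $s=22$, then $h\le2$. Proposition 3.5 realizes $h=1$ and $h=2$.
- If $s\ge23$, the pair is $(23,1)$, $(23,2)$ or $(24,2)$.

Only the five listed pairs are left. ∎

Corollary 1.2 follows, since $(0,h)$ is realized for $h\le22$ and $(s,0)$ for $s\le21$.

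### 4.2. Remarks on the remaining cases

**The limit of the method.** By Horikawa's description [H1], every numerical quintic of type II has a fibration over $P^1$ with fibers of genus two. This imposes a restriction beyond the classical ones.

**Proposition 4.1.** *A real numerical quintic $S$ of type II has $\chi(S(\mathbb R))\le43$ and at most $23$ real components. In particular, it has none of the invariants $(s,h)=(22,0),(23,1),(23,2),(24,2)$.*

*Proof.* Let $F$ be the class of a fiber and $F'$ the class of a fiber of the conjugate fibration. The Hodge index theorem gives
$$16=\bigl(K(F+F')\bigr)^2\ge10\,FF',$$
so $FF'\le1$. If $FF'=1$, a curve of genus two would map isomorphically onto $P^1$. Hence $FF'=0$ and $F'=F$.

Thus $K$ and $F$ lie in the anti-invariant part $H^{1,1}_-$ of $H^{1,1}(S)$. The Lefschetz formula gives
$$\chi(S(\mathbb R))=47-2\dim H^{1,1}_-\le43 .$$

If $b_0\ge24$, the only admissible pair left is $(23,2)$, for which $\chi=43$ and $d=1$. Then $H^{1,1}_-$ is spanned by $K$ and $F$.

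A relatively minimal genus two fibration over $P^1$ with 2-connected fibers has $K^2=2\chi(\mathcal O)-6$; see [H2], [CP]. Here $K^2=5$ and $\chi(\mathcal O)=5$, so some fiber splits into effective divisors $D_1+D_2$ with $D_1D_2=1$. It follows that $D_i^2=-1$. The numbers $KD_i$ are odd and non-negative with sum 2, so both equal 1.

The algebraic class $e=D_1-D_2$ has square $-4$ and is orthogonal to $K$ and $F$. Hence $e\in H_+$. Since $e/2=D_1-F/2$, the vector $e/2$ belongs to the dual lattice $H_+^*$. It does not belong to $H_+$, which is even because it is orthogonal to $K$. So $e/2$ generates $H_+^*/H_+\cong\mathbb Z/2$. But its square is an integer, contradicting the nondegeneracy of the discriminant form. ∎

Both bounds are attained by the surface $S_\varepsilon$, $\varepsilon>0$, attached to the curve of Proposition 3.5 with $h=1$.

**Open problems.** The four pairs in Proposition 4.1 require a construction that avoids surfaces of type II. The fifth pair, $(1,23)$, is of a different nature. By [Bi] it occurs in the complex deformation class of quintics, so any prohibition of it would have to use the embedding in $P^3$.

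The graphs in [FK] also record whether the real part is homologous modulo two to the Wu class. We have not determined which values of this further invariant occur for a given pair $(s,h)$, nor how many deformation classes lie over each pair.

## Appendix. The extremal constructions

The table gives the types of the blocks used for the largest pairs in (A) and (B).

| $\Pi_1$ | $\Pi_2$ | $\Pi_4$ | $(s,h)$ with $(3,1)$ on $\Pi_3$, $\varepsilon>0$ | $(s,h)$ with $(2,2)$ on $\Pi_3$, $\varepsilon<0$ |
|---|---|---|---|---|
| $(0,4)$ | $(2,10)$ | $(0,4)$ | $(5,19)$ | $(4,22)$ |
| $(4,0)$ | $(2,10)$ | $(0,4)$ | $(9,15)$ | $(8,18)$ |
| $(4,0)$ | $(2,10)$ | $(4,0)$ | $(13,11)$ | $(12,14)$ |
| $(4,0)$ | $(10,2)$ | $(0,4)$ | $(17,7)$ | $(16,10)$ |
| $(4,0)$ | $(10,2)$ | $(4,0)$ | $(21,3)$ | $(20,6)$ |

The fourth column consists of $(M-2)$-surfaces and the fifth of M-surfaces.
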